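\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Upper bounds for the root invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We work at the prime $2$. Let $P_{-N}$ be the stunted real projective spectrum with one cell in each dimension $\geq -N$, and let $\Ext^{s,t}(X)$ be the Adams $E_2$-term of a spectrum $X$. There are compatible maps $S^0\to\Sigma P_{-N}$. By Lin's theorem \cite{Lin}, a nonzero class $\alpha\in\pi_k(S^0)$ has nonzero image for large $N$. The algebraic input to that theorem is the isomorphism
\begin{equation}\label{eq:input}
 \Ext^{s,t}(S^0)\xrightarrow{\ \cong\ }\varprojlim_N\Ext^{s,t}(\Sigma P_{-N})
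\end{equation}
of Lin, Davis, Mahowald and Adams \cite[Theorem 1.1]{LDMA}. If $N$ is the largest integer for which the image of $\alpha$ vanishes, then its image in $\Sigma P_{-N-1}$ lifts to the bottom cell. The lifts form Mahowald's \emph{root invariant} $R(\alpha)\subseteq\pi_{k+N}(S^0)$. In the same way a nonzero $y\in\Ext^{s,t}(S^0)$ has an algebraic root invariant $R(y)\subseteq\Ext^{s,t+N}(S^0)$. We write $|-|$ for the stem.

Jones proved that $|R(\alpha)|\geq 2|\alpha|$ \cite{Jones}. The conjecture of Bredon--L\"offler and Mahowald--Ravenel predicts that $|R(\alpha)|\leq 3|\alpha|$ in positive stems; see \cite{BG}, \cite{MR} and \cite[Conjecture 1.29]{HLSX}. Bruner and Greenlees formulated the algebraic version, $|R(y)|\leq 3|y|$ in positive stems, and checked it by computer in a finite range \cite{BG}. Bruner proved a weakened form of it \cite{Bruner}. We prove tripling for the internal degree of every class, and the algebraic conjecture itself on and below the line of slope $1/7$.

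\begin{theorem}\label{thm:main}
Let $y\in\Ext^{s,t}(S^0)$ be nonzero, and let $t'$ be the internal degree of $R(y)$.
\begin{enumerate}
\item[(a)] We have $t'\leq 3t$, and no smaller constant works for all $y$.
\item[(b)] We have $|R(y)|\leq\frac{21}{8}t$. In particular $|R(y)|\leq 3|y|$ whenever $7s\leq |y|$.
\item[(c)] We have $t'\leq(2+\frac4q)t+2^{q+1}s$ for every integer $q\geq2$.
\end{enumerate}
\end{theorem}

Thus $t'/t\leq 2+o(1)$ as $s/t\to0$. In homotopy we show that Jones' inequality is exact up to an error which depends only on the Adams filtration.

\begin{theorem}\label{thm:top}
If $\alpha\in\pi_k(S^0)$ is nonzero and has Adams filtration $s$, then
\[
 |R(\alpha)|\leq 2k+2^{1+s(s+1)/2}.
\]
In particular, in each Adams filtration the Bredon--L\"offler conjecture holds for all but finitely many classes of positive stem.
\end{theorem}

These results fall short of the full conjectures. We do not settle the algebraic conjecture for $7s>|y|$, nor the topological one for $k<2^{1+s(s+1)/2}$.

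The starting point is Nikolaus' proof of the Segal conjecture for $C_p$ \cite{Nik}, which builds on a descent argument of Hahn and Wilson \cite{HW}. He reduces the conjecture to the exactness of the \v Cech nerve of $\mathbb G_m$, completed along the diagonal, and proves exactness with a tower of Frobenius twists due to Ogus. We find the same \v Cech nerve in the associated graded of the cobar complex of $P_{-\infty}$. Contracting it one binary digit at a time lets us write down a large acyclic subcomplex, and the size of this subcomplex bounds the root invariant. The change of coordinates used below is a form of Singer's construction \cite{AGM}. The relations between the new coordinates are those of the $C_2$-equivariant dual Steenrod algebra of Hu and Kriz \cite{HK}, with the Euler class set to $1$. We derive them directly. \\

Let $A_*=\F[\xi_1,\xi_2,\ldots]$ be the dual Steenrod algebra, with $\xi_0=1$, and let $x$ have degree $-1$. Let $C^s$ be the graded ring whose degree $t$ part $C^s_t$ consists of the formal sums $\sum_N x^Nz_N$, where $z_N\in A_*^{\otimes s}$ has degree $t+N$. The least $N$ with $z_N\neq0$ is the \emph{order}, and $F^N\subseteq C^\bullet$ denotes the elements of order $\geq N$. Write $\xi_{a,i}$ for $\xi_i$ in the $a$-th tensor factor and put
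\[
 f_a(T)=\sum_{i\geq0}\xi_{a,i}T^{2^i},\qquad x_0=x,\qquad x_a=f_a(x_{a-1}).
\]
We regard $C^s$ as the ring of functions on chains
\[
 x_0\xrightarrow{\ f_1\ }x_1\xrightarrow{\ f_2\ }\cdots\xrightarrow{\ f_s\ }x_s .
\]
The coface $\partial^a\colon C^s\to C^{s+1}$ omits the vertex $x_a$, composing the adjacent arrows if there are two. The codegeneracies insert identity arrows. Every $x_a$ has leading term $x$, so these maps preserve $F^N$.

By Milnor's formulas, $C^\bullet$ is the completed cobar complex of $\F[x^{\pm1}]$. The residue pairing identifies $\F[x^{\pm1}]/x^N\F[x]$ with the comodule $H_*(\Sigma P_{-N})$, and $1$ with the image of $H_0(S^0)$. Hence
\[
 H^s(C^\bullet/F^N)_t=\Ext^{s,t}(\Sigma P_{-N}).
\]
The complexes $(C^\bullet/F^N)_t$ are finite dimensional in each cosimplicial degree. So \eqref{eq:input} says that the inclusion $A_*^{\otimes\bullet}\subseteq C^\bullet$ is a quasi-isomorphism.

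Now put $u_a=x_a^{-1}$ and consider the additive power series
\[
 \phi_a(T)=T+u_aT^2,\qquad w_a(T)=\sum_{l\geq0}(u_aT)^{2^l}.
\]
The first is the isogeny with kernel $\{0,x_a\}$. They satisfy
\begin{equation}\label{eq:w}
 w_a\circ\phi_a=u_aT,\qquad w_a+w_a^2=u_aT.
\end{equation}
For $1\leq a\leq s$ we define
\[
 g_a=\phi_a\circ f_a\circ\phi_{a-1}^{-1}=\sum_{i\geq0}g_{a,i}T^{2^i},\qquad
 \tau_a=w_{a-1}+w_a\circ g_a=\sum_{i\geq0}\tau_{a,i}T^{2^i}.
\]
Then $g_{a,0}=1$, and $u_a$, $g_{a,i}$, $\tau_{a,i}$ have degrees $1$, $2^i-1$, $2^i$.

A \emph{monomial} in $C^s$ is the product of $u_s^{-m}$, for some $m\in\mathbb Z$, with finitely many factors $g_{a,i}$ and $\tau_{a,i}$. It is \emph{reduced} if no $\tau_{a,i}$ is repeated. Its \emph{weight} is the total degree of the factors $g_{a,i}$. Its \emph{type} is the pair $(m,J)$, where $J$ is the multiset with one member $2^i$ for each factor $\tau_{a,i}$. We write $\#J$ for the number of members of $J$ and $\|J\|$ for their sum.

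\begin{lemma}\label{lem:coordinates}
\begin{enumerate}
\item We have $u_{a-1}=u_a+\tau_{a,0}$ and $\tau_{a,i}^2=\tau_{a,i+1}+u_ag_{a,i+1}$.
\item For $1\leq a\leq s$ the coface $\partial^a$ is given by
\[
 u_s\mapsto u_{s+1},\qquad g_a\mapsto g_{a+1}\circ g_a,\qquad
 \tau_{a,i}\mapsto\tau_{a,i}+\sum_{l\leq i}g_{a,i-l}^{2^l}\tau_{a+1,l},
\]
and it renumbers the remaining $g$'s and $\tau$'s.
\item A monomial of type $(m,J)$ and weight $d$ has degree $t=\|J\|+d-m$ and order $t+2m-\#J$. Every element of $C^s_t$ is uniquely a possibly infinite sum of reduced monomials. It lies in $F^N$ if and only if all of them have order $\geq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:w} we have $\tau_a+\tau_a^2=u_{a-1}T+u_ag_a$. Comparing coefficients gives (1). In (2) the formula for $g_a$ is clear, and the one for $\tau_a$ is the identity
\[
 w_{a-1}+w_{a+1}\circ g_{a+1}\circ g_a=\tau_a+\tau_{a+1}\circ g_a.
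\]

For (3), note that \eqref{eq:w} also gives $\tau_a\circ\phi_{a-1}=u_{a-1}T+u_af_a$. Thus $\tau_{a,i}+u_{a-1}^{2^{i-1}}\tau_{a,i-1}=u_a\xi_{a,i}$ for $i\geq1$. By induction, and since $u_af_a(x_{a-1})=1$, we get
\[
 x_{a-1}^{2^i}\tau_{a,i}=1+u_a\sum_{j\leq i}\xi_{a,j}x_{a-1}^{2^j}=u_a\sum_{j>i}\xi_{a,j}x_{a-1}^{2^j}.
\]
So $\tau_{a,i}$ has leading term $\xi_{a,i+1}x^{2^i-1}$. By (1) it follows that $g_{a,i}$ has leading term $\xi_{a,i}^2x^{2^i-1}$. A monomial therefore has order $m+d+\|J\|-\#J$. The leading terms of the reduced monomials run exactly once through the monomials in $x^{\pm1}$ and the $\xi_{a,i}$, which proves (3).
\end{proof}

The \emph{span} of a set of reduced monomials will always include the infinite sums in each degree. We want an acyclic subcomplex spanned by the reduced monomials in which $m$ exceeds some function $\mu(J)$. The choice of $\mu$ is suggested by two phenomena. The relation in Lemma~\ref{lem:coordinates}(1) trades two factors $\tau$ for one factor $u$. In the \v Cech nerve each further factor $\tau$ can double $m$, but only when all the factors have degree at least $m$. So it should take $b$ factors of degree $2^{b-3}$ to reach $m=2^{b-2}$.

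To make this precise, let $J$ be a finite multiset with members in $\{1,2,4,\ldots\}\cup\{\infty\}$, and write $J+c$ for the result of adding a member $c$. Put $c_2=1$ and $c_b=2^{b-3}$ for $b\geq3$. A \emph{block} of length $b\geq2$ consists of $b$ disjoint, possibly empty, submultisets of $J$, called its \emph{parts}. The \emph{deficit} of a part $P$ is $\max(0,c_b-\|P\|)$. The \emph{value} of the block is $2^{b-2}$ minus the sum of the deficits of its parts. We define
\[
 \mu(J)=\text{the largest total value of a family of disjoint blocks in $J$}.
\]
The empty family is allowed, so $\mu(J)\geq0$.

A block with two empty parts has value $\leq0$. A block with one empty part has value at most $2^{b-2}-c_b$. Consequently
\begin{equation}\label{eq:value}
 \text{a block of positive value has $e\geq2$ members and value at most $2^{e-2}$.}
\end{equation}
In particular $\mu(J)$ is finite, and $\mu(J)\leq2^{\#J-2}$.

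\begin{lemma}\label{lem:mu}
Let $c$ and $c'$ be powers of $2$.
\begin{enumerate}
\item The number $\mu(J)$ does not decrease if we add a member, enlarge a member, or replace a member $2c$ by two members $c$.
\item We have $\mu(J+c)\leq\mu(J)+c$ and $\mu(J+c+c')\geq\mu(J)+1$.
\item Suppose that all members of $J$ are $\geq c$ and that $m$ is an odd multiple of $c$. Then $m\leq\mu(J)$ if and only if $m+c\leq\mu(J+c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
None of the operations in (1) increases a deficit. Deleting a member $c$ raises at most one deficit, by at most $c$, and two new members form a block of length $2$ and value $1$. This gives (2) and the `if' part of (3).

For the converse let $m\leq\mu(J)$, and choose an optimal family consisting of blocks of positive value. Call a block of length $b$ \emph{large} if $2^{b-2}\geq2c$, and \emph{small} otherwise. The deficits in a large block are multiples of $c$. If one of them is positive, then adding the new member to that part raises the total value by $c$, and we are done. Otherwise the total value $V$ of the large blocks is a multiple of $2c$. If $m<V$, then $m+c\leq V$ and we are done again.

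So let $m=V+(2h-1)c$ with $h\geq1$, and write $c=2^{\beta-2}$. A small block with $e$ members has value at most $\min(c,2^{e-2})$ by \eqref{eq:value}. This is at most $ec/\beta$, since $2^e/e$ is nondecreasing on the positive integers. The small blocks have total value at least $(2h-1)c$, so the number of their members is at least
\[
 (2h-1)\beta=h(\beta+1)-1+(h-1)(\beta-1)\geq h(\beta+1)-1.
\]
From these and the new member we form $h$ blocks of length $\beta+1$, with one member in each part. Since $c_{\beta+1}=c$, each has value $2c$. Together with the large blocks this gives total value $V+2hc=m+c$.
\end{proof}

\begin{lemma}\label{lem:estimate}
If all members of $J$ are finite, then
\begin{equation}\label{eq:estimate}
 (2+\theta)\mu(J)\leq\theta\|J\|+(1+\gamma)\#J
\end{equation}
for $(\theta,\gamma)=(1,0)$, for $(\theta,\gamma)=(\frac58,1)$, and for $(\theta,\gamma)=(\frac4q,2^{q+1})$ with $q\geq2$.
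\end{lemma}
\begin{proof}
It suffices to prove the corresponding inequality for a single block of positive value, say of length $b$. Suppose first that $\gamma\leq1$. A part $P$ with deficit $D$ satisfies
\[
 \theta\|P\|+(1+\gamma)\#P+(2+\theta)D\geq\theta c_b+1+\gamma.
\]
Indeed, this is clear if $P$ is nonempty, and otherwise the left side is $(2+\theta)c_b\geq\theta c_b+2$. Summing over the parts, we are left to show that
\[
 (2+\theta)2^{b-2}\leq b(\theta c_b+1+\gamma).
\]
For the first two pairs this reads $3\cdot2^{b-2}\leq b(c_b+1)$ and $21\cdot2^{b-2}\leq b(5c_b+16)$. Both hold for $b\geq9$, because $2^{b-2}=2c_b$. The remaining cases are as follows:
\[
\begin{array}{c|ccccccc}
 b&2&3&4&5&6&7&8\\ \hline
 3\cdot2^{b-2}&3&6&12&24&48&96&192\\
 b(c_b+1)&4&6&12&25&54&119&264\\ \hline
 21\cdot2^{b-2}&21&42&84&168&336&672&1344\\
 b(5c_b+16)&42&63&104&180&336&672&1408
\end{array}
\]

Now take the third pair. If $b\geq q+2$, then $(2+\theta)2^{b-2}\leq b\theta c_b$, and we conclude by summing $\theta\|P\|+(2+\theta)D\geq\theta c_b$ over the parts. If $b\leq q+1$, then $(2+\theta)2^{b-2}\leq2^{q+1}$, and the block has at least one member.
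\end{proof}

For $n\geq0$ let $\mu_n(J)$ be the value of $\mu$ on $J$ with $n$ extra members $\infty$. Lemma~\ref{lem:mu} applies equally to $\mu_n$. Let $L_n^s\subseteq C^s$ be the span of the reduced monomials whose type satisfies
\begin{equation}\label{eq:L}
 m>\mu_n(J).
\end{equation}
Theorem~\ref{thm:main} will only use $n=0$.

\begin{lemma}\label{lem:subcomplex}
The spaces $L_n^s$ form a cosimplicial subspace $L_n\subseteq C^\bullet$.
\end{lemma}
\begin{proof}
We first show that every monomial satisfying \eqref{eq:L}, reduced or not, lies in $L_n$. By Lemma~\ref{lem:coordinates}(1),
\begin{equation}\label{eq:reduce}
 \tau_{a,i}^2=\tau_{a,i+1}+u_sg_{a,i+1}+\sum_{a'>a}\tau_{a',0}\,g_{a,i+1}.
\end{equation}
Put $c=2^i$. The first term replaces two members $c$ of $J$ by $2c$. The second deletes them and lowers $m$ by one. The others replace them by a single member $1$. Each of these operations preserves \eqref{eq:L} by Lemma~\ref{lem:mu}(1) and (2), and each lowers $\#J$. The claim follows by induction on $\#J$.

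The cosimplicial maps preserve $F^N$, so they commute with infinite sums, and it suffices to apply them to a reduced monomial satisfying \eqref{eq:L}. A codegeneracy kills it or preserves its type, and $\partial^0$ only renumbers its factors. For $1\leq a\leq s$ the coface $\partial^a$ gives a sum of monomials with the same $m$, in which each member of $J$ is kept or made smaller. Finally $\partial^{s+1}$ is computed by substituting the convergent series
\begin{equation}\label{eq:last}
 u_s^{-m}=\sum_{e\geq0}\binom{-m}{e}u_{s+1}^{-m-e}\,\tau_{s+1,0}^{\,e}.
\end{equation}
The $e$-th term raises $m$ by $e$ and adds $e$ members $1$ to $J$. This preserves \eqref{eq:L} by Lemma~\ref{lem:mu}(2).
\end{proof}

We now come to the \v Cech nerve. Let $W^d\subseteq C^\bullet$ be the span of the reduced monomials of weight $\geq d$. Neither the cosimplicial maps nor the substitution \eqref{eq:reduce} lower the weight, so this is a complete filtration by cosimplicial ideals. In the quotient $K^\bullet=C^\bullet/W^1$ we have $\tau_{a,i}=(u_{a-1}+u_a)^{2^i}$. Hence
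\[
 K^s=\F[u_0^{\pm1},\ldots,u_s^{\pm1}]^\wedge
\]
is the degreewise completion along the diagonal. Up to regrading, this is the complex of \cite{Nik}. By Lemma~\ref{lem:coordinates}(2) the $g_{a,i}$ obey the coproduct formula of $A_*$, so
\begin{equation}\label{eq:graded}
 (W^d/W^{d+1})_t\cong(A_*^{\otimes\bullet})_d\otimes K^\bullet_{t-d}
\end{equation}
as cosimplicial vector spaces. This isomorphism preserves types, so it passes to subquotients defined by conditions on the type.

We will use the Eilenberg--Zilber theorem and the following elementary fact. Suppose that a complex has a complete filtration $X=X^0\supseteq X^1\supseteq\cdots$ and that $H^r$ vanishes on every graded piece. Then $H^r(X)=0$, by successive approximation.

\begin{lemma}\label{lem:acyclic}
The complex $L_n$ is acyclic.
\end{lemma}
\begin{proof}
By \eqref{eq:graded} it is enough to treat the image $\bar L$ of $L_n$ in $K^\bullet$, in one internal degree. For a type $(m,J)$ let $-m=\sum_i\epsilon_i2^i$ be the $2$-adic expansion, and put
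\[
 \delta_i=\epsilon_i+(\text{the multiplicity of $2^i$ in $J$}).
\]
In $K^\bullet$ the inner cofaces send $\tau_{a,i}$ to $\tau_{a,i}+\tau_{a+1,i}$. By Lucas' theorem, \eqref{eq:last} becomes
\begin{equation}\label{eq:lucas}
 u_s^{-m}=\sum_E u_{s+1}^{-m-\sum_{i\in E}2^i}\prod_{i\in E}\tau_{s+1,i},
\end{equation}
where $E$ runs through the finite subsets of $\{i\mid\epsilon_i=1\}$. So the cosimplicial maps preserve the sequence $\delta$, and $\bar L$ is the product of its parts $\bar L(\delta)$. Since $m>0$ on $\bar L$, only nonzero sequences occur.

Fix $\delta$, let $v$ be the least index with $\delta_v>0$, and put $c=2^v$. Filter $\bar L(\delta)$ by the positive integer $\lceil m/2c\rceil$. This filtration is complete. On a graded piece the digits $\epsilon_i$ with $i>v$ are fixed, and those with $i<v$ vanish. So the only possible types are
\[
 (m,J)\quad\text{with $\epsilon_v=1$},\qquad\text{and}\qquad(m+c,J+c)\quad\text{with $\epsilon_v=0$}.
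\]
Here $m$ is an odd multiple of $c$ and all members of $J$ are $\geq c$. By Lemma~\ref{lem:mu}(3), either both types satisfy \eqref{eq:L} or neither does.

Suppose that both do. Let $\Lambda_i$ be the exterior coalgebra on a primitive element $\tau_i$. On the graded piece only the terms $E\subseteq\{v\}$ of \eqref{eq:lucas} remain. So the piece is a tensor product of two cosimplicial vector spaces. One involves only the $\tau_{a,i}$ with $i>v$. The other is the part of degree $\delta_v$ of the cobar complex of $\Lambda_v$ with coefficients in $\Lambda_v$ itself, where the generator is counted with degree one. The latter is acyclic because $\delta_v>0$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lift}
Fix $r,t,N$ and $n$. Suppose that no type $(m,J)$ satisfies all of
\begin{equation}\label{eq:bad}
 \#J\leq r,\qquad\|J\|-m\leq t,\qquad N\leq t+2m-\#J,\qquad m\leq\mu_n(J).
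\end{equation}
Then $H^r(F^N)_t\to H^r(C^\bullet)_t$ is zero. So is $H^r(F^N)_t\to H^r(F^{N'})_t$, for every $N'\leq N$ such that $L_n\subseteq F^{N'}$ in degree $t$.
\end{lemma}
\begin{proof}
Let $X$ be the degree $t$ part of $F^N/(F^N\cap L_n)$. By Lemma~\ref{lem:coordinates}(3) it is spanned by reduced monomials whose types satisfy the last three conditions in \eqref{eq:bad}. They therefore all have $\#J>r$.

Filter $X$ by weight, and then filter the piece of weight $d$ by $m$, which is bounded below by $d-t$. Both filtrations are complete. After these two steps only the term $E=\emptyset$ of \eqref{eq:lucas} remains. So each graded piece is a finite sum of complexes $(A_*^{\otimes\bullet})_d\otimes B(J)$, where $B(J)$ is the part of multidegree $J$ in the cobar complex of $\bigotimes_i\Lambda_i$ with trivial coefficients. The cohomology of $\bigotimes_i\Lambda_i$ is polynomial on classes of cohomological degree one. Thus $B(J)$ has cohomology only in degree $\#J>r$, and $H^r(X)=0$.

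It follows that $H^r(F^N\cap L_n)_t\to H^r(F^N)_t$ is onto. Its composite with either map in the statement factors through $H^r(L_n)_t$, which vanishes by Lemma~\ref{lem:acyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=t'-t$. The image of $y$ in $H^s(C^\bullet)_t$ is nonzero by \eqref{eq:input}. It vanishes in $H^s(C^\bullet/F^N)_t$, so it comes from $H^s(F^N)_t$. By Lemma~\ref{lem:lift}, some type $(m,J)$ satisfies \eqref{eq:bad} with $r=s$ and $n=0$. For each pair $(\theta,\gamma)$ in Lemma~\ref{lem:estimate} we obtain
\[
 t'-2t\leq2m-\#J\leq\theta(\|J\|-m)+\gamma\,\#J\leq\theta t+\gamma s.
\]
The three pairs give the inequalities in (a), (b) and (c), since $|R(y)|=t'-s$. If $7s\leq|y|$, then $\frac{21}8t=\frac{21}8(|y|+s)\leq3|y|$.

It remains to show that the constant in (a) is optimal. This is the known behaviour of the classes $h_0^s\in\Ext^{s,s}(S^0)$, and we recall the reason. If $H^*X$ is free over the exterior algebra on $Sq^1$ and vanishes below degree $l$, then $\Ext^{s,t}(X)=0$ for $t<l+3s-2$ \cite[Theorem 2.1]{Adams}. This applies to $X=\Sigma P_{-N}$ for odd $N$, with $l=1-N$. Taking $N=2s-3$ shows that $h_0^s$ maps to zero there. So $t'\geq3t-3$ for these classes.
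\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Put $N(e)=k+2^e+1$. We claim that for $r,e\geq1$ the map
\begin{equation}\label{eq:uniform}
 H^r(F^{N(e+r)})_{k+r}\longrightarrow H^r(F^{N(e)})_{k+r}
\end{equation}
is zero. We apply Lemma~\ref{lem:lift} with $t=k+r$ and $n=e+1$. The $n$ extra members form a block of value $2^{n-2}$, and the members of $J$ can be paired into blocks of value $1$. Together with \eqref{eq:value} this gives
\[
 2^{e-1}+\lfloor\#J/2\rfloor\leq\mu_n(J)\leq2^{e+\#J-1}.
\]
If $\#J\leq r$ and $m\leq\mu_n(J)$, then $2m-\#J\leq2^{e+r}-r$. So $t+2m-\#J<N(e+r)$, and no type satisfies \eqref{eq:bad}. If $m>\mu_n(J)$, then $2m-\#J\geq2^e+1$. So $L_n\subseteq F^{N(e)}$ in degree $t$. This proves the claim.

For $N\geq1$ let $Q_N$ be the cofibre of $S^0\to\Sigma P_{-N}$. That map is injective on homology, so the cobar complex of $Q_N$ is the cokernel of the injection $F^N\to C^\bullet/A_*^{\otimes\bullet}$. The target is acyclic by \eqref{eq:input}. We get isomorphisms
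\[
 \Ext^{r-1,k+r}(Q_N)\cong H^r(F^N)_{k+r}
\]
which are compatible as $N$ varies. By \eqref{eq:uniform}, the map $\pi_{k+1}Q_{N(e+r)}\to\pi_{k+1}Q_{N(e)}$ therefore sends classes of Adams filtration $\geq r-1$ to classes of Adams filtration $\geq r$.

Now let $N=N(1+s(s+1)/2)$ and suppose that $\alpha$ maps to zero in $\pi_k\Sigma P_{-N}$. Then $\alpha$ is the boundary of a class in $\pi_{k+1}Q_N$. Applying the preceding paragraph successively for $r=1,\ldots,s$, we find that $\alpha$ is the boundary of a class of Adams filtration $\geq s$ in $\pi_{k+1}Q_{N(1)}$. The boundary map $Q_{N(1)}\to S^1$ is zero on homology, so $\alpha$ has Adams filtration $\geq s+1$. This is a contradiction. Hence $|R(\alpha)|\leq k+N-1$, which is the stated bound. It is at most $3k$ once $k\geq2^{1+s(s+1)/2}$, and the remaining positive stems contain only finitely many classes.
\end{proof}

\subsection*{AI Statement.} This note, including its proofs, was written by an AI system.

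\end{document}
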